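# Counting Knapsack Solutions by Merging and Halving Lists

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Gopalan, Klivans and Meka that knapsack solutions can be counted deterministically, to within a factor $1+\varepsilon$, in polynomial time. The algorithm repeats one operation: merge sorted lists of subset sums, keep the first $k$ entries, and pass every second remaining entry to the next list. It stores no counts and rounds no numbers. It makes $O(n^3/\varepsilon)$ additions and comparisons, and its error analysis is a parity check.

The same operation proves their structural theorem on monotone branching programs and small-space sources. That theorem needs a lower bound on the probabilities of the source, which the original proof uses tacitly. We state the bound and show that it cannot be omitted.

## 1 Introduction

This paper gives an elementary approximation scheme for the knapsack counting problem. An instance consists of non-negative integers $a_1,\dots,a_n,b$, and the task is to estimate the size of

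$$\mathsf{KNAP}(a,b)=\Big\{x\in\{0,1\}^n:\sum_i a_ix_i\le b\Big\}.$$

Exact counting is #P-hard. Gopalan, Klivans and Meka [GKM10, Theorem 1.1] showed that a $(1+\varepsilon)$-approximation can be computed deterministically in time $O(n^3\log(W)\log(n/\varepsilon)/\varepsilon)$, where $W=\sum_i a_i+b$. We prove their theorem without the two logarithmic factors. As in their paper, additions and comparisons of integers have unit cost. Error parameters lie in $(0,1]$ throughout.

**Theorem 1.1** (counting knapsack solutions). *There is a deterministic algorithm that, given $(a,b)$ and $\varepsilon$, runs in time $O(n^3/\varepsilon)$ and outputs an integer $p$ with*

$$|\mathsf{KNAP}(a,b)|\le p\le(1+\varepsilon)\,|\mathsf{KNAP}(a,b)|.$$

The whole proof is in Section 3 and uses no outside result.

The main structural result of [GKM10], their Theorem 4.2, extends knapsack counting to monotone read-once branching programs (ROBPs) and non-uniform distributions. Our method proves it too. The terms are defined in Section 2.

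**Theorem 1.2** (monotone ROBPs). *Let $M$ be a monotone ROBP of length $n$ and width $W$. Let $D$ be a small-space source of width $S$ under which every string has probability $0$ or at least $2^{-\ell}$, where $\ell\ge1$ is an integer. For every $\delta\in(0,1]$ there is a monotone ROBP $M^0$ of width $O(n\ell S/\delta)$ such that $M(x)\le M^0(x)$ for all $x$, and*

$$\Pr_{x\leftarrow D}[M^0(x)=1]\le(1+\delta)\Pr_{x\leftarrow D}[M(x)=1].$$

*Given $M$ implicitly and $D$ explicitly, $M^0$ can be constructed deterministically in time $O(n^2\ell S\log(n\ell W/\delta)/\delta)$.*

For $\ell=O(n)$ this gives the width $O(n^2S/\delta)$ of [GKM10], within their time bound $O(n^3S(S+\log W)\log(n/\delta)/\delta)$. Their statement has no parameter $\ell$. However, the count of breakpoints in their Lemma 4.6 assumes that positive probabilities are at least $2^{-O(n)}$. Section 4.1 shows that the statement is false without some assumption of this kind.

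### 1.1 Outline of the Algorithm

**Merging.** The sorted list of all $2^n$ subset sums can be built in $n$ rounds. Round $i$ merges the current list with a copy of itself shifted by $a_i$ [HS74].

**Halving.** Suppose that we delete every second entry of a sorted list and count each survivor twice. The number of entries below any threshold then changes by at most one. If we exempt the first $k$ entries, it can change only when all $k$ of them lie below the threshold, so the relative error is at most $1/k$.

We therefore keep lists $L_0,\dots,L_n$ of length at most $k$, in which an entry of $L_h$ stands for $2^h$ subsets. When a list overflows, half of the excess moves to the next list, like a carry in binary addition.

### 1.2 Related Work

Randomized approximation schemes were first given by Morris and Sinclair [MS04] and Dyer [Dye03], and now run in almost linear time [CMMZ26]. Deterministic schemes were found independently in [GKM10] and by Štefankovič, Vempala and Vigoda [SVV12]. Rizzi and Tomescu [RT14] simplified them using floating-point counts, and Halman [Hal16] using approximating step functions. More involved deterministic algorithms have a better dependence on $n$ than ours [GMW18, JPS26].

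The simplest earlier proof we know is the version of Halman's algorithm given by Gawrychowski, Markin and Weimann [GMW18, Section 3], which also takes time $O(n^3/\varepsilon)$. A brief account of the same method, for tail probabilities, appears in [JWX26]. The method stores a list of pairs (sum, count). Each round adds a shifted copy, accumulates the counts, finds where they cross a geometric grid, and rebuilds the list from the crossing points. The length of the list is then bounded by counting grid points.

Our proof shares the standard recurrence and the closing induction with that one. It dispenses with the stored counts, their prefix sums, the grid and the sparsification routine. Entries are discarded by position alone, so the lists are short by construction. The error of a round comes down to the parity of one integer per list.

The halving operation is borrowed from streaming algorithms for quantiles, where it goes back to Munro and Paterson [MP80] and Manku, Rajagopalan and Lindsay [MRL98]. Exempting the smallest entries to obtain relative error is the starting point of the randomized sketch of Cormode, Karnin, Liberty, Thaler and Veselý [CKL+23]. In a stream each list is halved very many times, and controlling the accumulated error takes real work. Our observation is that subset sums arise from only $n$ doublings. Each list is therefore halved at most $n$ times, and the naive deterministic rule suffices. We have not found this application in the literature.

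In Section 4, the step of redirecting edges to the next retained state is taken from Meka and Zuckerman [MZ10] and from [GKM10].

## 2 Preliminaries

### 2.1 Lists

A *list* is a finite non-decreasing sequence of integers. Repeated entries are always kept. We write $L+a$ for the list obtained by adding $a$ to every entry of $L$, and $L(c)$ for the number of entries of $L$ that are at most $c$. Thus $(L+a)(c)=L(c-a)$. This is the only notation needed for Theorem 1.1.

### 2.2 Branching Programs and Small-Space Sources

An *ROBP* $M$ of length $n$ and width $W$ has layers $V_0,\dots,V_n$, each of at most $W$ states. The layer $V_0$ consists of the start state. For $i<n$, each $v\in V_i$ has a successor $v\beta\in V_{i+1}$ for each bit $\beta$. States of $V_n$ are labeled accepting or rejecting. For $v\in V_i$, let $A(v)\subseteq\{0,1\}^{n-i}$ be the set of strings that lead from $v$ to an accepting state. We say that $v$ *accepts* these strings, and write $M(x)=1$ if the start state accepts $x$.

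The program is *monotone* [MZ10] if each layer has a total order such that $v\preceq w$ implies $A(v)\subseteq A(w)$. It is given *implicitly* if in unit time we can compute successors and labels, compare two states, find a state midway between two others, and find the two ends of a layer. Binary search in a layer then takes time $O(\log W)$.

A *small-space source* [KRVZ06] of width $S$ is such a layered graph, with layers $U_0,\dots,U_n$ of size at most $S$, in which each non-final state $u$ has a distribution $p_u$ on $\{0,1\}$. The source outputs the bits read along the resulting random walk. As in [GKM10], arithmetic on probabilities has unit cost.

## 3 An FPTAS for Counting Knapsack Solutions

For an integer $c$, let $Z_i(c)$ be the number of $x\in\{0,1\}^i$ with $\sum_{j\le i}a_jx_j\le c$. We want to estimate $Z_n(b)$. Splitting on the last bit gives

$$Z_i(c)=Z_{i-1}(c)+Z_{i-1}(c-a_i).\tag{3.1}$$

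### 3.1 Constructing the Lists

Set $k=n+\lceil n/\varepsilon\rceil$. In the algorithm, positions beyond the end of a list are ignored.

```
L_0 := (0);  L_1, ..., L_n and C_0 := empty
for i = 1, ..., n:
    for h = 0, ..., n:
        merge L_h, L_h + a_i and C_h into one list t_1 ≤ t_2 ≤ ...
        L_h     := (t_1, t_2, ..., t_k)
        C_{h+1} := (t_{k+1}, t_{k+3}, t_{k+5}, ...)
output  Σ_h 2^h · L_h(b)
```

We first check that the carries $C_h$ stay short and that none is lost.

**Lemma 3.1.** *Every $L_h$ and $C_h$ has at most $k$ entries, and $C_{n+1}$ is always empty.*

*Proof.* Merging three lists of length at most $k$ gives at most $3k$ entries, of which at most $k$ are kept and at most $k$ are carried. In particular, a carry that reaches an empty $L_h$ fits there entirely. By induction, round $i$ starts with $L_i,\dots,L_n$ empty, and its carries $C_{i+1},\dots,C_{n+1}$ are empty. ∎

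Let $F_i(c)$ be the value of $\sum_h2^hL_h(c)$ after round $i$. These numbers nearly satisfy (3.1).

**Lemma 3.2.** *For $1\le i\le n$ and every integer $c$,*

$$(1-1/k)\,F_i(c)\le F_{i-1}(c)+F_{i-1}(c-a_i)\le F_i(c).$$

*Proof.* Write $L_h$ and $L'_h$ for the lists before and after round $i$. In the merged list at step $h$, the entries that are at most $c$ are the first

$$m_h=L_h(c)+L_h(c-a_i)+C_h(c).$$

If $m_h\le k$, then $L'_h(c)=m_h$ and $C_{h+1}(c)=0$. Otherwise $L'_h(c)=k$ and $C_{h+1}(c)=\lceil(m_h-k)/2\rceil$. In both cases,

$$0\le L'_h(c)+2C_{h+1}(c)-m_h\le L'_h(c)/k.$$

Multiply by $2^h$ and sum over $h$. The carries cancel, because $C_0$ and $C_{n+1}$ are empty. What remains is

$$0\le F_i(c)-F_{i-1}(c)-F_{i-1}(c-a_i)\le F_i(c)/k.\qquad∎$$

*Proof of Theorem 1.1.* We have $F_0=Z_0$. By (3.1), Lemma 3.2 and induction,

$$(1-1/k)^iF_i(c)\le Z_i(c)\le F_i(c)\quad\text{for all } i \text{ and } c.$$

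Since $(1-1/k)^n\ge1-n/k\ge1/(1+\varepsilon)$, the output $F_n(b)$ lies between $Z_n(b)$ and $(1+\varepsilon)Z_n(b)$.

By Lemma 3.1, each of the $n(n+1)$ steps takes $O(k)$ additions and comparisons. Computing the output by Horner's rule takes $O(nk)$ more. The total is $O(n^2k)=O(n^3/\varepsilon)$. ∎

Every stored entry is a subset sum and so is at most $W$. Hence the bit complexity is polynomial in $n$, $\log W$ and $1/\varepsilon$.

## 4 Monotone ROBPs and Small-Space Sources

We discuss the hypothesis of Theorem 1.2 first, and then give the proof.

### 4.1 The Dependence on the Source

If $D$ is uniform on a subset of $\{0,1\}^n$, we may take $\ell=n$. This covers the sources that [GKM10] use for multidimensional knapsack and for solutions of a given Hamming weight. If the transition probabilities are fractions with $B$-bit denominators, we may take $\ell=nB$.

Some dependence on the probabilities is unavoidable, even for $S=1$ and $\delta=1$.

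**Claim 4.1.** *For even $n$ there are a knapsack constraint $M$ and a product distribution $D$ such that every ROBP $M^0\ge M$ with $\Pr_D[M^0=1]\le2\Pr_D[M=1]$ has width at least $2^{n/2}$.*

*Proof.* Let $N=2^{n/2}$. Read the two halves of the input as integers $y,z\in\{0,\dots,N-1\}$, and let $M$ accept when $y+z\le N-1$. Put $Q=3N^2$. Let the bits be independent, a bit of place value $2^j$ being $1$ with odds $Q^{2^j}:1$. Then $(y,z)$ has probability $\gamma Q^{y+z}$ for a normalizing factor $\gamma$.

We have $\Pr_D[M=1]\le N^2\gamma Q^{N-1}=\gamma Q^N/3$, whereas each rejected input has probability at least $\gamma Q^N$. So $M^0$ must compute the same function as $M$. The $N$ values of $y$ have distinct sets of accepted suffixes, and therefore lead to distinct states. ∎

### 4.2 Proof of Theorem 1.2

We halve lists of suffixes in place of lists of sums. Set $k=2n+\lceil2n/\delta\rceil$.

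For $z\in\{0,1\}^{n-i}$, the states of $V_i$ that reject $z$ form an initial segment. Let the *key* $\kappa(z)$ be the last of them, or $-\infty$ if there is none. Thus

$$z\in A(v)\iff\kappa(z)\prec v.\tag{4.1}$$

A *sample* $X$ for layer $i$ is a set of such strings with positive masses summing to $1$. We write $X(v)$ for the total mass of its strings that $v$ accepts. To *fuse* two strings is to delete the second and add its mass to the first.

**Lemma 4.2.** *Let $X$ be a sample whose masses are at least $2^{-\ell}$. By fusing strings we can obtain a sample $X'$ of size at most $(k+1)(\ell+1)$ such that, for every state $v$ of the layer,*

$$(1-2/k)\,X'(v)\le X(v)\le X'(v).$$

*Given the keys, this takes time $O(N\log N)$, where $N=|X|+\ell$.*

*Proof.* Let *level* $h$ consist of the strings with mass in $[2^h,2^{h+1})$. For $h=-\ell,\dots,0$ in turn, sort level $h$ by key, leave its first $k$ strings alone, and fuse the rest in consecutive pairs. One string may be left unpaired. The survivor of each pair moves to level $h+1$, so at most $k+1$ strings remain at level $h$, and these are never changed again. No mass exceeds $1$, so the size bound follows.

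Fix $v$. By (4.1), the strings accepted by $v$ come first in each sorted level. Hence at most one pair in the level has exactly one accepted member, and that member is the survivor. Processing level $h$ therefore either preserves the accepted mass or raises it by less than $2^{h+1}$. In the second case the first $k$ strings of the level are accepted, and they contribute at least $k2^h$ to $X'(v)$. Summing over $h$ gives $0\le X'(v)-X(v)\le(2/k)X'(v)$.

The initial levels are found by sorting the masses. Each fusion deletes one string and moves one, so the levels we sort have total size at most $2|X|$. This gives the time bound. ∎

**The samples.** Delete the states and edges of $D$ that the walk uses with probability zero. Sums over $\beta$ will range over the remaining edges.

Working backward, we build a sample $X_u$ for each state $u$ of $D$. For $u\in U_n$ it is the empty string with mass $1$. For an earlier $u$, consider each edge $\beta$ out of $u$ and each string $z$ of mass $m$ in $X_{u\beta}$, and take the string $\beta z$ with mass $p_u(\beta)m$. Apply Lemma 4.2 to this sample to get $X_u$.

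Fusing never lowers the mass of a survivor. So each string has mass at least the probability that the walk from $u$ outputs it. That probability is positive and $u$ is reachable, so it is at least $2^{-\ell}$. The lemma therefore applies, and for $u\in U_i$, $v\in V_i$ and $i<n$ it gives

$$(1-2/k)\,X_u(v)\le\sum_\beta p_u(\beta)\,X_{u\beta}(v\beta)\le X_u(v).\tag{4.2}$$

**The program.** Let $K_i$ consist of the last state of $V_i$ and all keys other than $-\infty$ of strings in the samples $X_u$, $u\in U_i$. For $v\in V_i$, let $\overline v$ be the first state of $K_i$ with $v\preceq\overline v$. The program $M^0$ has layers $K_i$, transitions $v\mapsto\overline{v\beta}$, and the labels of $M$. Its width is at most $1+S(k+1)(\ell+1)=O(n\ell S/\delta)$.

**Lemma 4.3.** *The program $M^0$ is monotone, and $M\le M^0$.*

*Proof.* We claim that $A(v)\subseteq A(w)$ implies $\overline v\preceq\overline w$. This is clear if $\overline w$ is the last state of the layer. Otherwise $\overline w=\kappa(z)$ for some $z$. Then $w$ rejects $z$, hence so does $v$. So $v\preceq\kappa(z)=\overline w$, and the claim follows.

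If $v\preceq w$, then $A(v\beta)\subseteq A(w\beta)$, and the claim gives $\overline{v\beta}\preceq\overline{w\beta}$. The transitions of $M^0$ thus preserve the order. In the last layer the accepting states follow the rejecting ones, so $M^0$ is monotone.

Finally, $\beta z\in A(v)$ implies $z\in A(v\beta)\subseteq A(\overline{v\beta})$. So when $M^0$ reads a string accepted by $M$, the unread suffix always lies in $A(v)$ for the current state $v$. In particular, the final state is accepting. ∎

*Proof of Theorem 1.2.* It remains to bound the acceptance probability and the running time.

Let $P(u,v)$ be the probability that $M$, started at $v$, accepts the output of the walk from $u$. Define $P^0(u,v)$ likewise for $M^0$. In the last layer both equal $X_u(v)$. Since $P(u,v)=\sum_\beta p_u(\beta)P(u\beta,v\beta)$, the left half of (4.2) and backward induction give

$$(1-2/k)^{n-i}X_u(v)\le P(u,v)\qquad(u\in U_i,\ v\in V_i).$$

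No sampled key $\kappa$ satisfies $v\preceq\kappa\prec\overline v$, so $X_u(\overline v)=X_u(v)$ by (4.1). Backward induction and the right half of (4.2) now give, for $v\in K_i$,

$$P^0(u,v)=\sum_\beta p_u(\beta)P^0(u\beta,\overline{v\beta})\le\sum_\beta p_u(\beta)X_{u\beta}(v\beta)\le X_u(v).$$

At the start states these two bounds yield $P^0\le(1+\delta)P$, because $(1-2/k)^n\ge1-2n/k\ge1/(1+\delta)$.

The algorithm stores only keys and masses. The key of the empty string is found by binary search on the labels. A state $v$ accepts $\beta z$ exactly when $\kappa(z)\prec v\beta$, so binary search also finds $\kappa(\beta z)$ from $\kappa(z)$. Each of the $O(nS)$ samples is built from $O(k\ell)$ strings, and so costs $O(k\ell\log(k\ell W))$ by Lemma 4.2. If each $K_i$ is kept in a balanced search tree, every insertion and every edge of $M^0$ costs $O(\log W)$. The total is $O(n^2\ell S\log(n\ell W/\delta)/\delta)$. ∎
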